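\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\hE}{\mathfrak{h}_E}
\newcommand{\mE}{\mathfrak{m}_E}
\newcommand{\liesp}{\mathfrak{sp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Connectedness via spinors]
{Connectedness of the moduli of $\Sp(2p,2q)$-Higgs bundles via spinors}
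\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of the theorem of Garc\'ia-Prada and
Oliveira that, in genus at least $2$, polystable $\Sp(2p,2q)$-Higgs bundles
form a connected moduli space. A lemma on commutators of rank one takes the
place of Morse theory. The proof also shows that the Higgs bundles with
semistable underlying vector bundle are dense.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact Riemann surface $X$ of genus $g\geq 2$, with canonical bundle
$K$. Each real reductive Lie group $G$ has a moduli space $\M_G$ of
polystable $G$-Higgs bundles on $X$, whose study goes back to Hitchin
\cite{Hit87}. Our subject is $G=\Sp(2p,2q)$, the isometry group of a
quaternionic Hermitian form of signature $(p,q)$. We give a new proof of the
following result of Garc\'ia-Prada and Oliveira \cite{GO}.

\begin{theorem*}
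For all $p,q$ and all $g\geq 2$, the space $\M_{\Sp(2p,2q)}$ is connected.
\end{theorem*}

The proof in \cite{GO} finds the local minima of the $L^2$-norm of the Higgs
field. It relies on the Hitchin--Kobayashi correspondence, Uhlenbeck
compactness, a criterion for a Hodge bundle to be a minimum, a classification
of the non-simple and strictly polystable objects, and the description of the
minima for $\U(p,q)$. None of these is needed here. Besides the existence of
the moduli space and Ramanathan's connectedness theorem for principal
bundles, both also used in \cite{GO}, we need only standard facts about
families of bundles on a curve.

We minimise an integer instead. A Higgs bundle for $\Sp(2p,2q)$ has an
underlying symplectic bundle $E=V\oplus W$ and a Higgs field $\varphi$. Choose
a square root $K^{1/2}$, call the sections of $E\otimes K^{1/2}$
\emph{spinors}, and put
\[
h(E)=\dim H^0(E\otimes K^{1/2}).
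\]
After a reduction to sufficiently general direct summands, the argument runs
as follows. If no small deformation lowers $h$, Serre duality shows that the
square of any spinor $v$ of $V$ or $W$ is a commutator $[\varphi,s]$. This
commutator has rank at most one, which forces $\varphi$ to preserve the
eigenbundles of $s$, and a degree count then gives $v=0$. So the condition
$h(E)=0$ holds on a dense set. It implies that $E$ is semistable, and we may
then scale $\varphi$ to zero.

As in \cite{GO}, the non-abelian Hodge homeomorphism (see \cite{GGM})
translates the result into one about surface groups.

\begin{theorem*}
The space of conjugacy classes of reductive homomorphisms
$\pi_1X\to\Sp(2p,2q)$ is connected.
\end{theorem*}

Several ingredients come from earlier work. Hitchin \cite[\S3]{Hit16},
studying a construction of Gaiotto, showed that the square of a spinor is
conormal to the theta divisor; see also Branco \cite{Bra}. His computation is
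one step of Proposition~\ref{prop:lower}. The linear algebra in
Lemma~\ref{lem:commutator} is a symplectic version of the theorem of Laffey
\cite{Laf} and Guralnick \cite{Gur} that two matrices whose commutator has
rank one are simultaneously triangularisable. Detecting semistability by the
vanishing of cohomology is classical; see \cite{Fal}. For $p=q$ there is also
an approach to the moduli space through the generic fibres of the Hitchin
map, due to Schaposnik \cite{Sch} and Hitchin--Schaposnik \cite{HS}.

\section{$\Sp(2p,2q)$-Higgs bundles}

\begin{definition}
An \emph{$\Sp(2p,2q)$-Higgs bundle} consists of symplectic vector bundles
$(V,\Omega_V)$ and $(W,\Omega_W)$ on $X$, of ranks $2p$ and $2q$, and maps
$\beta:W\to V\otimes K$ and $\gamma:V\to W\otimes K$ with
$\Omega_V(\beta w,v)=-\Omega_W(w,\gamma v)$.
\end{definition}

We say simply \emph{Higgs bundle}, and we allow one of $p,q$ to be zero.
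Following \cite[\S5]{HS}, set
\[
E=V\oplus W,\qquad \omega=\Omega_V\oplus(-\Omega_W),\qquad
\varphi=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix},
\]
and denote the Higgs bundle by $(E,\varphi)$. With this choice of sign, the
relation between $\beta$ and $\gamma$ says that $\varphi$ is
\emph{self-adjoint}: $\omega(\varphi x,y)=\omega(x,\varphi y)$.

Let $\hE=\liesp(V)\oplus\liesp(W)$ be the bundle of skew-adjoint
endomorphisms of $E$ preserving $V$ and $W$. Let $\mE$ be the bundle of
self-adjoint endomorphisms sending $V$ to $W$ and $W$ to $V$. The Higgs fields
on $E$ are then the elements of $H^0(\mE\otimes K)$. The trace form makes both
$\hE$ and $\mE$ self-dual, and $[\hE,\mE]\subset\mE$, $[\mE,\mE]\subset\hE$.

For a spinor $v$ with values in $V$ or in $W$, define
\[
v^2:E\to E\otimes K,\qquad x\mapsto\omega(v,x)\,v .
\]
This map preserves $V$ and $W$, and $\omega(v^2x,y)=\omega(v,x)\omega(v,y)$ is
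symmetric in $x$ and $y$. Hence $v^2\in H^0(\hE\otimes K)$.

\section{Moduli spaces}

\subsection{Stability conditions}

A \emph{subobject} of $(E,\varphi)$ is a subbundle $N=V'\oplus W'$, with
$V'\subset V$ and $W'\subset W$, such that $\varphi(N)\subset N\otimes K$. We
use the same term inside subquotients of $E$. If $N$ is a subobject, so is
$N^\perp$, and $\deg N^\perp=\deg N$ because $E/N^\perp\cong N^*$.

For our group, the general semistability condition of \cite{GGM} requires
$\sum_{i<k}(\lambda_{i+1}-\lambda_i)\deg E_i\leq0$ for all filtrations
$0=E_0\subset\dots\subset E_k=E$ by subobjects with $E_{k-i}=E_i^\perp$, and
all weights $\lambda_1<\dots<\lambda_k$ with $\lambda_{k+1-i}=-\lambda_i$. One
of $E_i$ and $E_i^\perp$ is always isotropic, and each isotropic subobject $N$
gives such a filtration $N\subset N^\perp$. So $(E,\varphi)$ is
\emph{semistable} exactly when all its isotropic subobjects have degree at
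most $0$.

\begin{lemma}\label{lem:degree}
Let $N$ be a subobject of a semistable Higgs bundle $(E,\varphi)$, and let
$I=N\cap N^\perp$, the intersection being taken as sheaves. Then
$\deg N\leq\deg I\leq0$. If $\deg N=0$ and $I=0$, then $E=N\oplus N^\perp$.
\end{lemma}

\begin{proof}
Since $I$ is an isotropic subobject, $\deg I\leq0$. The form $\omega$ induces
an injective map of sheaves $N/I\to(N/I)^*$. Thus $\deg(N/I)\leq0$, and in the
case of equality this map is an isomorphism.
\end{proof}

A subobject $M$ of a direct sum $A\oplus A'$ fits in an exact sequence
\begin{equation}\label{eq:sum}
0\to M\cap A\to M\to M'\to0,
\end{equation}
where the saturation of $M'\subset A'$ is a subobject. So if $A$ and $A'$ have
no subobjects of positive degree, neither has $A\oplus A'$. In particular,
direct sums of semistable Higgs bundles are semistable.

Write $\M=\M_{\Sp(2p,2q)}$. Topological terms refer to the classical topology
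unless we say otherwise. We use two facts about $\M$.
\begin{itemize}
\item[(M1)] $\M$ is a quasi-projective coarse moduli space
\cite[Theorem 2.8.1.2]{Schm}. Each semistable Higgs bundle determines a point
of $\M$, all points arise in this way, and an algebraic family of semistable
Higgs bundles parametrised by $B$ induces a continuous map $B\to\M$.
\item[(M2)] The points represented by semistable Higgs bundles with
$\varphi=0$ form a connected set. Indeed, this set is the image of the moduli
space of semistable principal bundles for the simply connected group
$\Sp(2p,\CC)\times\Sp(2q,\CC)$, which is connected \cite{Ram}.
\end{itemize}

\subsection{Deformation theory}

We recall two standard facts about bundles on a curve.
\begin{itemize}
\item[(D1)] Any pair $(V,W)$ of symplectic bundles is the fibre, at a point
$o$, of an algebraic family over a smooth variety $B$ whose Kodaira--Spencer
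map $T_oB\to H^1(\hE)$ is onto. One takes a chart of the smooth stack of
principal bundles \cite[\S3]{LS}.
\item[(D2)] Let $(F_b)_{b\in B}$ be an algebraic family of vector bundles on
$X$, and let $o\in B$. After shrinking $B$, there are finite-dimensional
vector spaces $P,Q$ and a regular map $d:B\to\Hom(P,Q)$ with
$\ker d(b)=H^0(F_b)$ and $\coker d(b)=H^1(F_b)$, compatibly with every base
change \cite[\S5]{Mum}. In particular, by base change to the dual numbers, the
derivative of $d$ along $\tau\in T_oB$ induces the map $H^0(F_o)\to H^1(F_o)$
given by cup product with the Kodaira--Spencer class of $\tau$.
\end{itemize}

\subsection{Good Higgs bundles}

The following weakening of stability suits our purpose.

\begin{definition}
A Higgs bundle $(E,\varphi)$ is \emph{good} if it is semistable and no
subobject other than $0$ and $E$ has trivial determinant.
\end{definition}

\begin{lemma}\label{lem:open}
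In an algebraic family of Higgs bundles over a variety $B$, the good members
form a Zariski open subset of $B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:degree}, a member fails to be good exactly when it has a
$\varphi$-invariant subsheaf $N=V'\oplus W'$, with $0<\rk N<\rk E$, of
positive degree or trivial determinant. (If such an $N$ is not saturated, its
saturation has positive degree.) Degrees of subsheaves are bounded above in
the family. Hence these $N$ form a closed subset of a finite union of relative
Quot schemes. As these schemes are projective over $B$, its image in $B$ is
closed.
\end{proof}

\begin{proposition}\label{prop:sums}
The points represented by direct sums of good Higgs bundles are dense in $\M$.
\end{proposition}

\begin{proof}
Let $(E,\varphi)$ be semistable, and let $N$ be a non-zero subobject of degree
$0$ and least rank, possibly $E$ itself. By Lemma~\ref{lem:degree},
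$N\cap N^\perp$ has degree $0$, so it equals $0$ or $N$. In the first case
$E=N\oplus N^\perp$, and $N$ is good.

In the second case $N$ is isotropic. Take local symplectic frames of $V$ and
$W$ adapted to $N\subset N^\perp\subset E$, so that $\varphi$ and the
transition matrices are block upper triangular. Conjugation by the block
matrix $\operatorname{diag}(t,1,t^{-1})$ gives a family over $\CC$ with fibre
$(E,\varphi)$ at each $t\neq0$ and fibre
\[
(N\oplus N^*)\oplus N^\perp/N
\]
at $t=0$. The latter is semistable, because $N$, $N^\perp/N$ and
$N^*=E/N^\perp$ have no subobjects of positive degree. By (M1) all the fibres
determine the same point of the moduli space, and this remains so after adding
a fixed semistable summand.

Repeat the procedure with $N^\perp$ in the first case and with $N^\perp/N$ in
the second. In the end our point of $\M$ is represented by a direct sum whose
terms are good or of the form $N\oplus N^*$. Here $\deg N=0$, and all proper
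non-zero subobjects of $N$ have negative degree. Taking annihilators, we see
that the same is true of $N^*$.

Deform each such term to $(N\otimes L)\oplus(N\otimes L)^*$, with
$L\in\Pic^0(X)$. This is semistable, and by \eqref{eq:sum} any proper non-zero
subobject of degree $0$ is isomorphic to $N\otimes L$ or to its dual. So it is
good unless $\det(N\otimes L)$ is trivial. That excludes only finitely many
$L$, and we may take $L$ arbitrarily close to $\mathcal O_X$.
\end{proof}

\section{Spinors and the local minima of $h$}

\subsection{Commutators of rank one}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:commutator}
Let $(E,\varphi)$ be good, let $v$ be a spinor of $V$ or $W$, and suppose that
$s\in H^0(\mE)$ satisfies $[\varphi,s]=v^2$. Then $v=0$. Moreover, either
$s=0$ or $s^2$ is a non-zero scalar.
\end{lemma}

\begin{proof}
Let $x$ be a local section of $E$ with $sx=\mu x$ for some $\mu\in\CC$. As $s$
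is self-adjoint,
\[
\omega(v,x)^2=\omega([\varphi,s]x,x)
=\omega(\varphi sx,x)-\omega(\varphi x,sx)=0 .
\]
Hence $[\varphi,s]x=\omega(v,x)v=0$, that is, $s\varphi x=\mu\varphi x$.

The characteristic polynomial of $s$ is constant, since $X$ is compact. Let
$\lambda$ be a root. Put $T=s$ if $\lambda=0$, and $T=s^2-\lambda^2$
otherwise. Then the sheaf $N=\ker T$ is a non-zero subbundle of the form
$V'\oplus W'$, and
\[
N=\ker(s-\lambda)+\ker(s+\lambda).
\]
By the first paragraph, $N$ is a subobject on which $[\varphi,s]$ vanishes.

Suppose that $N\neq E$. Since $T$ is self-adjoint, $\omega(T\,\cdot,\cdot)$ is
a skew form, and it descends to a generically non-degenerate form on $E/N$.
Its Pfaffian is a non-zero section of $\det(E/N)^*\cong\det N$. But
$\deg N\leq0$ by Lemma~\ref{lem:degree}, so $\det N$ is trivial, contrary to
goodness. Therefore $N=E$, which gives $v^2=[\varphi,s]=0$ and $T=0$.
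\end{proof}

The case $v=0$ lets us remove the obstructions to deforming a good Higgs
bundle.

\begin{lemma}\label{lem:injective}
Let $(E,\varphi)$ be good. There are Higgs fields $\psi$ on $E$, arbitrarily
close to $\varphi$, such that $(E,\psi)$ is good and
$\ad\psi:H^0(\mE)\to H^0(\hE\otimes K)$ is injective.
\end{lemma}

\begin{proof}
For $\psi$ near $\varphi$, the Higgs bundle $(E,\psi)$ is good by
Lemma~\ref{lem:open}. If $\ad\psi$ is not injective, then by
Lemma~\ref{lem:commutator} $\psi$ commutes with an element of
\[
S=\{s\in H^0(\mE)\mid s^2=1\}.
\]
So we may assume that $S$ is non-empty. Each $s\in S$ preserves $\omega$ and
is determined by the isometry $s|_V:(V,\omega)\to(W,\omega)$. Thus $p=q\geq1$
and $\dim S\leq\dim\Aut(V,\omega)=h^0(\liesp(V))$.

Use a given $s\in S$ to identify $W$ with $V$. Then
$s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and the Higgs
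fields are the matrices
$\left(\begin{smallmatrix}0&b\\b^*&0\end{smallmatrix}\right)$, where
$b\in H^0(\End V\otimes K)$ and $b^*$ is its $\omega$-adjoint. Those commuting
with $s$ are given by $b=b^*$. They form a linear subspace of codimension
\[
h^0(\liesp(V)\otimes K)=h^0(\liesp(V))+p(2p+1)(g-1)>\dim S,
\]
by Riemann--Roch and $g\geq2$. The union of these subspaces over $s\in S$
therefore lies in a proper subvariety of $H^0(\mE\otimes K)$. Choose $\psi$
outside it.
\end{proof}

\subsection{Lowering the number of spinors}

\begin{proposition}\label{prop:lower}
Let $(E,\varphi)$ be good, with $\ad\varphi$ injective on $H^0(\mE)$ and
$h(E)>0$. Then $(E,\varphi)$ is the fibre of an algebraic family of good Higgs
bundles at a point which is not a local minimum of $h$.
\end{proposition}

\begin{proof}
Since $\tr([\eta,\varphi]s)=\tr(\eta[\varphi,s])$, the Serre dual of
$\ad\varphi:H^0(\mE)\to H^0(\hE\otimes K)$ is
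\[
a:H^1(\hE)\to H^1(\mE\otimes K),\qquad \eta\mapsto[\eta,\varphi].
\]
So $a$ is onto, and the annihilator of $\ker a$ is $[\varphi,H^0(\mE)]$.

Take a family $(E_b)_{b\in B}$ as in (D1), with $E_o=E$, and apply (D2) to the
bundles $\mathfrak m_{E_b}\otimes K$. Then
\[
Z=\{(b,\psi)\in B\times P\mid d(b)\psi=0\}
\]
parametrises a family of Higgs bundles $(E_b,\psi)$. At $z=(o,\varphi)$, the
differential of the defining equation is
\[
T_oB\oplus P\to Q,\qquad
(\tau,\dot\psi)\mapsto(\partial_\tau d)\varphi+d(o)\dot\psi .
\]
Modulo the image of $d(o)$ its value is $a(\eta)$, where $\eta$ is the
Kodaira--Spencer class of $\tau$. Hence the differential is onto, so $Z$ is
smooth at $z$, and every $\eta\in\ker a$ is the Kodaira--Spencer class of a
vector in $T_zZ$. By Lemma~\ref{lem:open} we may shrink $Z$ so that it is
smooth and all its members are good.

Suppose that $z$ is a local minimum of $h$ on $Z$. By upper semicontinuity,
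$h$ is constant near $z$. The matrix $d'$ which (D2) attaches to the family
$E_b\otimes K^{1/2}$ over $Z$ thus has constant rank near $z$. So any spinor
$v$ of $V$ or $W$ extends to a local holomorphic section of $\ker d'$.
Differentiating the equation $d'v=0$ at $z$ gives $\eta v=0$ in
$H^1(E\otimes K^{1/2})$ for every $\eta\in\ker a$. Consequently
\[
\tr(\eta\,v^2)=\omega(v,\eta v)=0\quad\text{in }H^1(K)
\qquad\text{for all }\eta\in\ker a .
\]
Thus $v^2$ annihilates $\ker a$, so $v^2=[\varphi,s]$ for some
$s\in H^0(\mE)$. Lemma~\ref{lem:commutator} gives $v=0$. Neither $V$ nor $W$
has a non-zero spinor, which contradicts $h(E)>0$.
\end{proof}

\section{Connectedness of the space of $\Sp(2p,2q)$-Higgs bundles}

\begin{theorem}\label{thm:main}
Let $X$ have genus $g\geq2$. The points represented by Higgs bundles
$(E,\varphi)$ with $E$ a semistable vector bundle are dense in
$\M_{\Sp(2p,2q)}$, and $\M_{\Sp(2p,2q)}$ is connected.
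\end{theorem}

\begin{proof}
Let $U\subset\M$ be open and non-empty. By Proposition~\ref{prop:sums}, some
direct sum of good Higgs bundles represents a point of $U$. Among all such
sums choose one, $(E,\varphi)$, for which $h(E)$ is least.

Suppose that one of its summands has a non-zero spinor. Keeping the others
fixed, perturb the Higgs field of that summand by Lemma~\ref{lem:injective},
which does not change $h$. Then deform the summand by
Proposition~\ref{prop:lower}, which lowers $h$. The summand remains good. Both
changes can be made arbitrarily small, so by (M1) the sum stays in $U$. This
contradicts the choice of $(E,\varphi)$. Hence $h(E)=0$.

For any subbundle $F\subset E$, Riemann--Roch now gives
\[
\deg F=\chi(F\otimes K^{1/2})\leq h^0(F\otimes K^{1/2})=0 .
\]
So $E$ is semistable, and the density statement is proved.

If $E$ is a semistable vector bundle, then $(E,t\varphi)$ is a semistable
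Higgs bundle for every $t\in\CC$. By (M1), this family joins $(E,\varphi)$ to
the connected set of (M2). The dense subset just obtained is therefore
connected, and so is its closure $\M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bra}
L. Branco, Gaiotto loci and the nilpotent cone for $\Sp_{2n}(\CC)$,
Preprint arXiv:2605.03108.

\bibitem{Fal}
G. Faltings, Stable $G$-bundles and projective connections,
\textsl{J. Algebraic Geom.} \textbf{2} (1993), 507--568.

\bibitem{GGM}
O. Garc\'ia-Prada, P. B. Gothen, I. Mundet i Riera, The Hitchin--Kobayashi
correspondence, Higgs pairs and surface group representations,
Preprint arXiv:0909.4487.

\bibitem{GO}
O. Garc\'ia-Prada, A. G. Oliveira, Connectedness of the moduli of
$\Sp(2p,2q)$-Higgs bundles, arXiv:1209.2336.

\bibitem{Gur}
R. M. Guralnick, A note on pairs of matrices with rank one commutator,
\textsl{Linear and Multilinear Algebra} \textbf{8} (1979/80), 97--99.

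\bibitem{Hit87}
N. J. Hitchin, The self-duality equations on a Riemann surface,
\textsl{Proc. London Math. Soc.} (3) \textbf{55} (1987), 59--126.

\bibitem{Hit16}
N. J. Hitchin, Spinors, Lagrangians and rank $2$ Higgs bundles,
arXiv:1605.06385.

\bibitem{HS}
N. J. Hitchin, L. P. Schaposnik, Nonabelianization of Higgs bundles,
\textsl{J. Differential Geom.} \textbf{97} (2014), 79--89.

\bibitem{Laf}
T. J. Laffey, Simultaneous triangularization of matrices---low rank cases and
the nonderogatory case, \textsl{Linear and Multilinear Algebra} \textbf{6}
(1978/79), 269--305.

\bibitem{LS}
Y. Laszlo, C. Sorger, The line bundles on the moduli of parabolic $G$-bundles
over curves and their sections, \textsl{Ann. Sci. \'Ecole Norm. Sup.} (4)
\textbf{30} (1997), 499--525.

\bibitem{Mum}
D. Mumford, \textsl{Abelian Varieties}, Oxford University Press, 1970.

\bibitem{Ram}
A. Ramanathan, Moduli for principal bundles over algebraic curves: I and II,
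\textsl{Proc. Indian Acad. Sci. (Math. Sci.)} \textbf{106} (1996), 301--328
and 421--449.

\bibitem{Sch}
L. P. Schaposnik, \textsl{Spectral data for $G$-Higgs bundles}, D.Phil.
Thesis, University of Oxford, arXiv:1301.1981.

\bibitem{Schm}
A. H. W. Schmitt, \textsl{Geometric Invariant Theory and Decorated Principal
Bundles}, Zurich Lectures in Advanced Mathematics, European Mathematical
Society, 2008.

\end{thebibliography}

\end{document}
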